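\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T^2}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\mathcal D}

\begin{document}

\title[Quasi-geostrophic models with phase changes]{Inviscid two-layer quasi-geostrophic models with phase changes: global well-posedness and relaxation limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study two models of the moist midlatitude atmosphere: the two-level version of the precipitating quasi-geostrophic equations of Smith and Stechmann, in which phase changes are instantaneous, and the two-layer model of Lapeyre and Held, in which condensation takes a time $\tau>0$. None of the equations contains viscosity or diffusion. We prove that both models have a unique global solution for bounded potential vorticity and bounded moisture of arbitrary size, and that the solution depends H\"older continuously on the data. No regularity of the moisture or of the cloud edge is assumed. Furthermore, we show that the limit of fast condensation in the second model, and the limit of fast rainfall in the first, both lead to an obstacle problem along particle paths. This limiting system is globally well-posed in the same class, and the convergence has an algebraic rate. In particular, this solves the two-level case of the well-posedness problem for the precipitating quasi-geostrophic dynamics, left open by Remond-Tiedrez, Smith and Stechmann.
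\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{The two-layer quasi-geostrophic equations}
At the synoptic scale, the midlatitude atmosphere is close to geostrophic and hydrostatic balance. The simplest balanced model that contains baroclinic instability is the two-layer quasi-geostrophic model of Phillips \cite{PHI}. Let $\psi_1$ and $\psi_2$ be the stream functions of the upper and lower layers, on a flat torus $\T$. The velocities are $u_j=\nabla^\perp\psi_j$, and the temperature at the interface is $\theta=\psi_1-\psi_2$. We write
$$
D_j=\partial_t+u_j\cdot\nabla,\qquad D=\partial_t+v\cdot\nabla,\qquad v=\sigma u_1+(1-\sigma)u_2,
$$
for a fixed $\sigma\in[0,1]$. In dimensionless form, the equations read
\begin{equation}\label{dry}
D_1\Delta\psi_1=-w,\qquad D_2\Delta\psi_2=w,\qquad D\theta+w=LQ,
\end{equation}
where $w$ is the vertical velocity, $Q$ is the condensation rate, and $L>0$ measures the latent heat. Note that $D_1\theta=D_2\theta=D\theta$.

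In the dry case, $Q=0$, the potential vorticities
\begin{equation}\label{pv}
q_1=\Delta\psi_1-\theta,\qquad q_2=\Delta\psi_2+\theta
\end{equation}
are transported. Yudovich's theory \cite{YUD} of the two-dimensional Euler equations then extends to (\ref{dry}), and gives global well-posedness for bounded potential vorticities, see \cite{CHEN,HAHO}. Condensation destroys this conservation law.

\subsection{The moisture equations}
Let $m$ be the water vapour, $c$ the condensed water, and $P$ the precipitation rate. They obey
\begin{equation}\label{moist}
Dm-\Gamma w=-Q,\qquad Dc=Q-P,
\end{equation}
where $\Gamma>0$ is the background moisture stratification. The air is saturated when $m=a\theta$, for a constant $a\geq0$. As usual, the saturated atmosphere is assumed to be statically stable, that is, $L\Gamma<1$. Define
$$
h=\frac{m+\Gamma\theta}{1-L\Gamma},\qquad \kappa=\frac{a+\Gamma}{1-L\Gamma}>0,\qquad s=h-\kappa\theta.
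$$
Thus $s$ is a positive multiple of the supersaturation $m-a\theta$. Eliminating $w$ from (\ref{dry}) and (\ref{moist}), and adding forcing terms, we arrive at
\begin{align}
&\partial_tq_j+u_j\cdot\nabla q_j=(-1)^jLQ+F_j,\qquad j=1,2,\label{eq1}\\
&\partial_th+v\cdot\nabla h=G-Q,\label{eq2}\\
&\partial_tc+v\cdot\nabla c=Q-P.\label{eq3}
\end{align}
Here $\psi=(\psi_1,\psi_2)$ is recovered from $q=(q_1,q_2)$ by (\ref{pv}), with $\int(\psi_1+\psi_2)dx=0$. From now on we allow
$$
u_j=U_j+\nabla^\perp\psi_j,\qquad F_j=-r_j\Delta\psi_j+\ell_j(\theta,\nabla\psi),\qquad G=\ell_0(\theta,\nabla\psi),
$$
where $U_j\in\mathbb R^2$ and $r_j\geq0$ are constants, the $\ell_i$ are affine functions with constant coefficients, and $\ell_1+\ell_2$ is a linear function of $\nabla\psi$ alone. The last condition gives $\int(F_1+F_2)dx=0$. These terms account for an imposed shear, the $\beta$ effect, background gradients, Ekman friction, radiative cooling and uniform evaporation. Any of them may vanish.

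\subsection{The closures}
It remains to specify $Q$ and $P$. In the model of Lapeyre and Held \cite{LAHE}, where $\sigma=0$ and $\Gamma=1$, the supersaturation relaxes over a time $\tau>0$, and the condensate falls out at once:
\begin{equation}\label{LH}
c=0,\qquad P=Q=\frac{s^+}{\tau}.
\end{equation}
Here $f^\pm=\max\{\pm f,0\}$.

In the precipitating quasi-geostrophic (PQG) equations of Smith and Stechmann \cite{SMST}, condensation and evaporation are instantaneous, while the rain falls at a finite speed. Their two-level version \cite{HESS,CMSZ} corresponds to $\sigma=\frac12$, $L=1$, and
\begin{equation}\label{PQG}
s\leq0,\qquad c\geq0,\qquad sc=0,\qquad P=\frac c\varepsilon,
\end{equation}
where $\varepsilon\in(0,\infty]$ is inversely proportional to the fall speed. Now $Q$ is the Lagrange multiplier of the constraints, and it has no sign. One usually eliminates it by introducing the equivalent potential vorticities $Z_j=q_j+(-1)^jLh$ and the moist variable $M=h+c$. This gives
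\begin{equation}\label{ZM}
\left\{
\begin{array}{l}
\partial_tZ_j+u_j\cdot\nabla Z_j=F_j+(-1)^jL\big(G+(u_j-v)\cdot\nabla h\big),\\[2pt]
\partial_tM+v\cdot\nabla M=G-c/\varepsilon,\\[2pt]
Z_j=\Delta\psi_j+(-1)^j(\theta+Lh),\quad h=\min\{M,\kappa\theta\},\quad c=(M-\kappa\theta)^+.
\end{array}
\right.
\end{equation}
The last line is a nonlinear elliptic problem for $\psi$, known as PV-and-$M$ inversion.

Letting $\tau\to0$ in (\ref{LH}), or $\varepsilon\to0$ in (\ref{PQG}), formally leads to the same closure
\begin{equation}\label{LIM}
c=0,\qquad P=Q,\qquad Q\geq0,\qquad s\leq0,\qquad Qs=0.
\end{equation}
Along each particle path, this is an obstacle problem for $h$, and the obstacle $\kappa\theta$ depends nonlocally on the solution.

The well-posedness of moist models has been studied mainly for viscous dynamics, such as the primitive equations and their vertical truncations, see \cite{CHKTZ,HKLT,CDS,MAZO}. The analogue of (\ref{LIM}) for the tropics was introduced by Frierson, Majda and Pauluis \cite{FMP}. It was analyzed by Majda and Souganidis \cite{MASO} for linear dynamics, and by Li and Titi \cite{LITI} for nonlinear viscous dynamics with $H^1$ data. For the PQG equations, Remond-Tiedrez, Smith and Stechmann \cite{RSS} proved that the three-dimensional inversion problem is uniquely solvable. They left the well-posedness of the evolution open, and noted that general solutions had only been studied numerically, by means of the two-level system. To the best of our knowledge, no well-posedness result is available for (\ref{eq1})--(\ref{eq3}) with (\ref{PQG}) or (\ref{LIM}), even locally in time, and no global one is available with (\ref{LH}).

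\subsection{Main results}
Throughout, $L>0$, $\kappa>0$ and $\sigma\in[0,1]$ are arbitrary. These parameters, the torus, and the coefficients $U_j,r_j,\ell_i$ are fixed, and the dependence of constants on them is not recorded. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. The initial data are always assumed to satisfy
\begin{equation}\label{data}
(q_0,h_0,c_0)\in L^\infty(\T),\qquad \int_{\T}(q_{1,0}+q_{2,0})dx=0,
\end{equation}
and we put $s_0=h_0-\kappa\theta_0$.

\begin{definition}
A bounded solution to (\ref{eq1})--(\ref{eq3}) on $(0,T)$ is a function $(q,h,c,Q,P)\in L^\infty(\T\times(0,T))$, with $\int(q_1+q_2)dx=0$, which satisfies the equations and the initial conditions in the sense of distributions, the advection terms being written in divergence form. A closure, when imposed, is required to hold a.e. The solution is called global if it is a bounded solution on $(0,T)$ for every $T>0$.
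\end{definition}

The velocity $v$ of a bounded solution is log-Lipschitz, so it has a unique flow $X_t:\mathbb R^2\to\mathbb R^2$. We measure the distance between two solutions by
$$
\dist(t)=\|\psi-\tilde\psi\|_{H^1}+\|X_t-\tilde X_t\|_2+\|h\circ X_t-\tilde h\circ\tilde X_t\|_2+\|c\circ X_t-\tilde c\circ\tilde X_t\|_2.
$$
By Lemma \ref{lemY} below, $\dist$ also controls the differences of $q$, $h$ and $c$ in $H^{-1}$.

Our first result concerns the Lapeyre--Held model.

\begin{theorem}\label{thmLH}
Let $\tau>0$, and suppose that (\ref{data}) holds with $c_0=0$. Then system (\ref{eq1})--(\ref{eq3}), (\ref{LH}) has a unique global bounded solution. Any two such solutions satisfy
\begin{equation}\label{holder}
\dist(t)\leq C\,\dist(0)^{\exp(-Ct)},\qquad 0\leq t\leq T,
\end{equation}
where $C$ depends only on $T$, $\tau$ and the $L^\infty$ norms of the data. If $s_0\leq0$, then the $L^\infty$ norm of the solution on $(0,T)$ is bounded independently of $\tau$.
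\end{theorem}

The next result concerns the PQG equations.

\begin{theorem}\label{thmPQG}
Let $\varepsilon\in(0,\infty]$.

(i) Suppose that (\ref{data}) holds, with $s_0\leq0$, $c_0\geq0$ and $s_0c_0=0$. Then system (\ref{eq1})--(\ref{eq3}), (\ref{PQG}) has a unique global bounded solution, and (\ref{holder}) holds with $C$ depending only on $T$, $\varepsilon$ and the $L^\infty$ norms of the data. If $c_0=0$, then the $L^\infty$ norm of the solution on $(0,T)$ is bounded independently of $\varepsilon$.

(ii) For any $(Z_{1,0},Z_{2,0},M_0)\in L^\infty(\T)$, with $\int(Z_{1,0}+Z_{2,0})dx=0$, system (\ref{ZM}) has a unique global distributional solution such that $(Z_1,Z_2,M)\in L^\infty(\T\times(0,T))$ for every $T>0$.
\end{theorem}

The last two results deal with the limiting system.

\begin{theorem}\label{thmLIM}
Suppose that (\ref{data}) holds, with $c_0=0$ and $s_0\leq0$. Then system (\ref{eq1})--(\ref{eq3}), (\ref{LIM}) has a unique global bounded solution, and (\ref{holder}) holds with $C$ depending only on $T$ and the $L^\infty$ norms of the data.
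\end{theorem}

\begin{theorem}\label{thmconv}
Take initial data as in Theorem \ref{thmLIM}, and let $\tau,\varepsilon\in(0,1]$. Denote by $\dist_\tau$ and $\dist_\varepsilon$ the distances from the solution of the limiting system to the solutions with the closures (\ref{LH}) and (\ref{PQG}), respectively, and the same data. Then
$$
\dist_\tau(t)\leq C\tau^{\frac12\exp(-Ct)},\qquad \dist_\varepsilon(t)\leq C\varepsilon^{\frac12\exp(-Ct)},\qquad 0\leq t\leq T,
$$
where $C$ depends only on $T$ and the $L^\infty$ norms of the data. In both limits, $\psi$ converges in $C([0,T];C^1(\T))$, $(h,c)$ converges in $C([0,T];L^2(\T))$, and $(q,Q,P)$ converges weakly-$*$ in $L^\infty$.
\end{theorem}

\begin{remark}
(i) There are two main difficulties. First, the condensation rate is determined along the paths of $v$, but it forces potential vorticities that move along other paths. Second, the latent heat changes the saturation threshold instantly, with a gain $\kappa L$ that need not be small. To handle the first, we accumulate the difference of two condensation rates along the paths of $v$, and use it to correct the differences of the potential vorticities. The second then appears through the positive operator $I+2\kappa L(2-\Delta)^{-1}$, so no smallness is needed.

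(ii) We do not treat the continuously stratified PQG equations, and we do not claim that the exponents in Theorem \ref{thmconv} are optimal.
\end{remark}

\begin{remark}
Several known ideas enter the proofs. The $H^{-1}$ estimate with an optimized Lebesgue exponent is due to Yudovich \cite{YUD}, and its combination with the $L^2$ distance between flows follows Loeper \cite{LOE}. The monotonicity argument for the constraints is that of Moreau's sweeping process \cite{MOR}. Quadratic moist energies appear in \cite{FMP,BSM,MSS}. The favourable sign of the differentiated relaxation term was used in \cite{FMP,MASO,LITI}. Inequality (\ref{defect}) below is a Lagrangian counterpart of the argument that gives the square root rate in \cite[Section 5]{LITI}.
\end{remark}

Section \ref{secpre} collects some preliminary lemmas. In section \ref{secstab} we prove a stability estimate that applies to all the closures. Theorems \ref{thmLH}, \ref{thmPQG}, \ref{thmLIM} and \ref{thmconv} are proved in sections \ref{secLH}, \ref{secPQG}, \ref{secLIM} and \ref{secconv}, respectively. The appendix shows that the two formulations of the PQG equations are equivalent.

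\section{Preliminaries}\label{secpre}

We denote the $L^2$ inner product by $\langle\cdot,\cdot\rangle$, and put $\|\xi\|_{-1}^2=\langle\xi,(1-\Delta)^{-1}\xi\rangle$. Relation (\ref{pv}) is equivalent to
$$
\Delta(\psi_1+\psi_2)=q_1+q_2,\qquad (2-\Delta)\theta=q_2-q_1.
$$
Hence, by the Calder\'on--Zygmund inequality,
\begin{equation}\label{CZ}
\|\psi\|_{H^1}\leq C\|q\|_{-1},\qquad \|\psi\|_{W^{2,p}}\leq Cp\|q\|_p,\quad 2\leq p<\infty,
\end{equation}
with $C$ independent of $p$. The operator
$$
K=2(2-\Delta)^{-1}
$$
is symmetric and nonnegative on $L^2$. It maps $L^2$ into $H^2\subset L^\infty$, and $L^4$ into $W^{1,\infty}$.

We call a vector field $b$ on $\T\times(0,T)$ \emph{admissible} if it is bounded and divergence free, and $\|\nabla b(t)\|_p\leq Cp$ for all $p\geq2$. By (\ref{CZ}), the velocities of a bounded solution are admissible. The following facts are classical, see \cite[Chapter 8]{MABE} and \cite{DPL}.

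\begin{lemma}\label{lemflow}
An admissible field $b$ is log-Lipschitz, and it has a unique flow $X_t$, consisting of measure preserving homeomorphisms of $\T$. If uniformly admissible fields converge uniformly, then so do their flows and inverse flows. Moreover, for $f,g\in L^\infty(0,T;L^2)$, the equation $\partial_tf+\Div(bf)=g$, $f(0)=f_0$, holds in the sense of distributions if and only if
$$
f(t)\circ X_t=f_0+\int_0^tg(t')\circ X_{t'}\,dt'.
$$
\end{lemma}

In particular, the product and chain rules hold for the material derivative. For instance, $Df^+=\mathbf 1_{\{f>0\}}Df$ and $\frac d{dt}\langle f,g\rangle=\langle Df,g\rangle+\langle f,Dg\rangle$.

\begin{lemma}\label{lemY}
Let $Y$ be a measure preserving homeomorphism of $\T$, and let $d$ be a measurable function with $\operatorname{dist}(x,Y(x))\leq d(x)\leq B$. Then, for $4\leq p<\infty$,
$$
\|f-f\circ Y\|_2\leq C\|\nabla f\|_p\|d\|_2^{1-\frac2p},\qquad \|g-g\circ Y\|_{-1}\leq C\|g\|_\infty\|d\|_2,
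$$
where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the maximal operator, which is bounded on $L^p$ uniformly in $p\geq2$. For $x,y$ outside a null set, one has (see, e.g., \cite[Appendix A]{CDL})
$$
|f(x)-f(y)|\leq C\operatorname{dist}(x,y)\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big).
$$
Take $y=Y(x)$. The first inequality follows from the H\"older inequality and $\|d\|_{2p/(p-2)}\leq\|d\|_2^{1-2/p}B^{2/p}$. In the same way, $\|\varphi-\varphi\circ Y\|_1\leq C\|\nabla\varphi\|_2\|d\|_2$. Since $\langle g-g\circ Y,\varphi\rangle=\langle g\circ Y,\varphi\circ Y-\varphi\rangle$, the second inequality follows by duality.
\end{proof}

\begin{lemma}\label{lemH}
Let $b$ be admissible, and let $\xi$ be a bounded solution of $\partial_t\xi+\Div(b\xi)=f$, with $f\in L^\infty(0,T;H^{-1})$. Then, for $4\leq p<\infty$,
\begin{gather*}
\frac d{dt}\|\xi\|_{-1}^2\leq Cp\|\xi\|_{-1}^{2-\frac2p}+2\|f\|_{-1}\|\xi\|_{-1},\\
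\|\partial_t\xi\|_{H^{-2}}\leq C(\|\xi\|_{-1}+\|f\|_{-1}),
\end{gather*}
where $C$ depends only on the bounds for $b$ and $\xi$.
\end{lemma}

\begin{proof}
Put $\varphi=(1-\Delta)^{-1}\xi$, so that $\nabla\varphi$ is bounded. Integration by parts gives
$$
\frac12\frac d{dt}\|\xi\|_{-1}^2=\int(\varphi-\Delta\varphi)\,b\cdot\nabla\varphi\,dx+\langle f,\varphi\rangle=\int\partial_i\varphi\,\partial_ib_k\,\partial_k\varphi\,dx+\langle f,\varphi\rangle.
$$
The last integral is at most $\|\nabla b\|_p\|\nabla\varphi\|_2^{2-2/p}\|\nabla\varphi\|_\infty^{2/p}$. For the second estimate, note that multiplication by $b\in W^{1,4}$ is bounded on $H^1$, and hence on $H^{-1}$.
\end{proof}

\begin{lemma}\label{lemgron}
Let $\E$ be absolutely continuous on $[0,T]$, with $0<\E\leq B$. Suppose that, at a.e.~time, $\E'\leq Bp\,\E^{1-1/p}$ for all $p\geq4$. Then $\E(t)\leq C\E(0)^{\exp(-Ct)}$, where $C$ depends only on $B$.
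\end{lemma}

\begin{proof}
Let $\Lambda=e^4\max\{B,1\}$, and choose $p(t)=\log(\Lambda/\E(t))\geq4$. Then $\E^{-1/p}\leq e$, and therefore $p'=-\E'/\E\geq-eBp$. Thus $p(t)\geq p(0)\exp(-eBt)$, which gives the conclusion.
\end{proof}

Finally, we record the equation for the temperature.

\begin{lemma}\label{lemtheta}
For a bounded solution of (\ref{eq1})--(\ref{eq3}), $\theta$ is Lipschitz in $(x,t)$, and $\Theta:=D\theta=LKQ+N$, where
\begin{equation}\label{N}
N=v\cdot\nabla\theta+(2-\Delta)^{-1}\big[F_2-F_1-\Div(u_2q_2-u_1q_1)\big].
\end{equation}
Moreover, $\|\nabla\Theta\|_p+\|\nabla G\|_p\leq Cp$ for $2\leq p<\infty$, where $C$ depends only on the $L^\infty$ norm of the solution.
\end{lemma}

\begin{proof}
Subtracting the two equations in (\ref{eq1}), we get
$$
(2-\Delta)\partial_t\theta=2LQ+F_2-F_1-\Div(u_2q_2-u_1q_1).
$$
This proves the formula. The functions $Q$, $F_j$ and $u_jq_j$ are bounded, so the estimates follow from (\ref{CZ}) and the Calder\'on--Zygmund inequality.
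\end{proof}

\section{Stability of bounded solutions}\label{secstab}

In this section no closure is imposed. Let $(q,h,c,Q,P)$ and $(\tilde q,\tilde h,\tilde c,\tilde Q,\tilde P)$ be two bounded solutions of (\ref{eq1})--(\ref{eq3}) on $(0,T)$. Put
$$
Y=\tilde X_t\circ X_t^{-1},\qquad d=|\tilde X_t-X_t|\circ X_t^{-1}.
$$
For any quantity $f$, we use both the Eulerian and the Lagrangian differences
$$
\delta f=f-\tilde f,\qquad [f]=f-\tilde f\circ Y.
$$
The derivative $D$ refers to the first solution, and $\tilde D$ to the second. By Lemma \ref{lemflow}, $D(\tilde f\circ Y)=(\tilde D\tilde f)\circ Y$. In particular,
\begin{equation}\label{lagr}
D[h]=[G]-[Q],\qquad D[c]=[Q]-[P].
\end{equation}

\begin{proposition}\label{stab}
Suppose that all the components of both solutions are bounded by $B$. Let $\gamma\in[0,1]$, and suppose that one of the following two conditions holds a.e.~on $\T\times(0,T)$:
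\begin{align*}
&\textup{(a)}\quad [P][s]\geq-B\gamma\quad\mbox{and}\quad|[c]|\leq B\gamma;\\
&\textup{(b)}\quad [c][s]\geq-B\gamma\quad\mbox{and}\quad|[P]|\leq B|[c]|.
\end{align*}
Then, with $C$ depending only on $B$ and $T$,
$$
\dist(t)\leq C\big(\dist(0)+\sqrt\gamma\big)^{\exp(-Ct)},\qquad 0\leq t\leq T.
$$
\end{proposition}

\begin{proof}
The conditions remain valid if $\gamma$ is increased, so we may assume that $\gamma>0$. Below, $p\geq4$ is arbitrary, and $C$ is independent of $p$ and $\gamma$.

\textbf{(i) The corrected potential vorticities.} Define $z$ and $\lambda$ by
$$
Dz=[P],\quad z(0)=0,\qquad \lambda=z+[c].
$$
By (\ref{lagr}), $D\lambda=[Q]$. Set
$$
\xi_j=\delta q_j-(-1)^jL\lambda,\qquad \xi=(\xi_1,\xi_2).
$$
All these functions are bounded by $C$, and (\ref{CZ}) gives
\begin{equation}\label{psi}
\|\delta\psi\|_{H^1}\leq C(\|\xi\|_{-1}+\|\lambda\|_2).
\end{equation}
Note that $\partial_t\lambda+\Div(u_j\lambda)=[Q]+\Div((u_j-v)\lambda)$ and $[Q]-\delta Q=\tilde Q-\tilde Q\circ Y$. Hence, by (\ref{eq1}), we have $\partial_t\xi_j+\Div(u_j\xi_j)=f_j$, where
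$$
f_j=\delta F_j-\Div(\tilde q_j\delta u_j)-(-1)^jL\Big(\tilde Q-\tilde Q\circ Y+\Div((u_j-v)\lambda)\Big).
$$
The difference $\delta Q$, on which we have no direct control, has dropped out. By Lemma \ref{lemY} and (\ref{psi}),
\begin{equation}\label{f}
\|f_j\|_{-1}\leq C(\|\xi\|_{-1}+\|\lambda\|_2+\|d\|_2).
\end{equation}

\textbf{(ii) The supersaturation.} Since $\delta q_2-\delta q_1=\xi_2-\xi_1+2L\lambda$, we have
$$
\delta\theta=\vartheta+LK\lambda,\qquad\mbox{where }\vartheta=(2-\Delta)^{-1}(\xi_2-\xi_1).
$$
Using $[s]=[h]-\kappa\delta\theta-\kappa(\tilde\theta-\tilde\theta\circ Y)$, we obtain
\begin{equation}\label{key}
[s]=\rho-A\lambda,
\end{equation}
where
$$
A=I+\kappa LK,\qquad \rho=[h]+\lambda-\kappa\vartheta-\kappa(\tilde\theta-\tilde\theta\circ Y).
$$
The operator $A$ is bounded and symmetric on $L^2$, and $A\geq I$. By (\ref{lagr}), $D([h]+\lambda)=[G]$. Also, $D\tilde\theta=\tilde\Theta+\delta v\cdot\nabla\tilde\theta$. Therefore
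$$
D\rho=\delta G+(\tilde G-\tilde G\circ Y)-\kappa D\vartheta-\kappa\,\delta v\cdot\nabla\tilde\theta-\kappa(\tilde\Theta-\tilde\Theta\circ Y).
$$
By Lemma \ref{lemH},
$$
\|D\vartheta\|_2\leq\|\partial_t\vartheta\|_2+C\|\nabla\vartheta\|_2\leq C(\|\xi\|_{-1}+\|f_1\|_{-1}+\|f_2\|_{-1}).
$$
Moreover, $|Dd|\leq|\delta v|+|\tilde v-\tilde v\circ Y|$. We apply Lemma \ref{lemY} to $\tilde G$, $\tilde\Theta$ and $\tilde v$, whose gradients are bounded by $Cp$ in $L^p$, thanks to Lemma \ref{lemtheta} and (\ref{CZ}). Together with (\ref{psi}) and (\ref{f}), this yields
\begin{equation}\label{Drho}
\|D\rho\|_2+\|Dd\|_2\leq C(\|\xi\|_{-1}+\|\lambda\|_2)+Cp\|d\|_2^{1-\frac2p}.
\end{equation}

\textbf{(iii) The use of monotonicity.} Define
$$
H=\frac12\langle z,Az\rangle-\langle z,\rho\rangle,\qquad \E=\gamma+\|\xi\|_{-1}^2+\|d\|_2^2+2\|\rho\|_2^2+H.
$$
Since $H\geq\frac14\|z\|_2^2-\|\rho\|_2^2$, we have
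$$
\gamma+\|\xi\|_{-1}^2+\|d\|_2^2+\|\rho\|_2^2+\frac14\|z\|_2^2\leq\E\leq C.
$$
We claim that, under either (a) or (b),
\begin{equation}\label{claim}
\|[c]\|_2^2\leq C\E,\qquad \langle[P],Az-\rho\rangle\leq C\E.
\end{equation}
By (\ref{key}), $Az-\rho=-[s]-A[c]$. In case (a), the first inequality is clear, and
$$
\langle[P],Az-\rho\rangle=-\langle[P],[s]\rangle-\langle[P],A[c]\rangle\leq C\gamma.
$$
In case (b), we have
$$
\|[c]\|_2^2\leq\langle[c],A[c]\rangle=\langle[c],\rho-Az\rangle-\langle[c],[s]\rangle\leq C\|[c]\|_2\E^{\frac12}+C\gamma.
$$
This gives the first inequality, and the second then follows from $|[P]|\leq B|[c]|$. The claim is proved. In particular, $\|\lambda\|_2^2\leq C\E$.

\textbf{(iv) Conclusion.} We have
$$
\frac12\frac d{dt}\langle z,Kz\rangle=\langle Dz-\Div(vz),Kz\rangle=\langle[P],Kz\rangle+\langle z,v\cdot\nabla Kz\rangle,
$$
and consequently
$$
H'=\langle[P],Az-\rho\rangle-\langle z,D\rho\rangle+\kappa L\langle z,v\cdot\nabla Kz\rangle.
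$$
The last term is at most $C\|z\|_2^2$. By (\ref{Drho}) and (\ref{claim}), $H'\leq Cp\,\E^{1-1/p}$. The derivatives of $\|d\|_2^2$ and $\|\rho\|_2^2$ obey the same bound, by (\ref{Drho}). So does the derivative of $\|\xi\|_{-1}^2$, by Lemma \ref{lemH} and (\ref{f}). Thus Lemma \ref{lemgron} gives
$$
\E(t)\leq C\E(0)^{\exp(-Ct)}.
$$
At $t=0$ we have $z=d=0$ and $\lambda=\delta c_0$, so $\E(0)\leq C(\gamma+\dist(0)^2)$. Finally, $[h]=\rho-\lambda+\kappa\vartheta+\kappa(\tilde\theta-\tilde\theta\circ Y)$, and $\tilde\theta$ is Lipschitz. Hence $\|[h]\|_2^2\leq C\E$. With (\ref{psi}) and (\ref{claim}), this shows that $\dist^2\leq C\E$, which completes the proof.
\end{proof}

If $\dist\equiv0$, then the two solutions coincide. Indeed, $\psi$, $X$, $h$ and $c$ agree, and then $Q$ and $P$ agree by (\ref{eq2}) and (\ref{eq3}). The next lemma will be used to pass to the limit.

\begin{lemma}\label{lemlimit}
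Let $(q^n,h^n,c^n,Q^n,P^n)$ be uniformly bounded solutions of (\ref{eq1})--(\ref{eq3}) on $(0,T)$, whose initial data converge in $L^\infty$. Suppose that the distance $\dist$ between the $n$-th and the $k$-th solutions tends to zero, uniformly on $[0,T]$, as $n,k\to\infty$. Then the sequence converges weakly-$*$ to a bounded solution with the limiting data. Moreover, $\psi^n\to\psi$ in $C([0,T];C^1)$, and $(h^n,c^n)\to(h,c)$ in $C([0,T];L^2)$.
\end{lemma}

\begin{proof}
The functions $\psi^n$ converge in $C([0,T];H^1)$ and are bounded in $W^{2,4}$, so they converge in $C([0,T];C^1)$. By Lemma \ref{lemflow}, the flows and their inverses converge uniformly. The functions $h^n\circ X^n_t$ converge in $C([0,T];L^2)$ to some $\hat h$. Composition with $(X^n_t)^{-1}$ is an isometry of $L^2$. Approximating $\hat h$ by continuous functions, we thus obtain $h^n\to\hat h\circ X_t^{-1}$ in $C([0,T];L^2)$. The same argument applies to $c^n$. Since the velocities converge uniformly, every weak-$*$ limit point solves (\ref{eq1})--(\ref{eq3}). The limit point is unique, because $\psi$, $h$ and $c$ determine $q$, $Q$ and $P$.
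\end{proof}

\section{Global existence and uniqueness of the system with positive $\tau$}\label{secLH}

In this section, we treat (\ref{LH}) together with the auxiliary closure
\begin{equation}\label{REG}
\tau Q=s+\frac{c^-}{\tau},\qquad P=\frac{c^+}{\varepsilon},
\end{equation}
which will be used to approximate (\ref{PQG}). In both cases, $(Q,P)$ is a globally Lipschitz function of $(s,c)$. For (\ref{LH}) we take $c_0=0$, and then (\ref{eq3}) gives $c\equiv0$. We begin with local existence.

\begin{proposition}\label{loc}
Suppose that (\ref{data}) holds. Then system (\ref{eq1})--(\ref{eq3}), with either (\ref{LH}) or (\ref{REG}), has a bounded solution on some interval $(0,T_0)$, where $T_0>0$ depends only on $\tau$, $\varepsilon$ and the $L^\infty$ norms of the data.
\end{proposition}

\begin{proof}
Let $R=\|q_0\|_\infty+1$ and $T_0\leq1$. Let $\mathcal K$ be the set of all $q\in C([0,T_0];H^{-1})$ such that $\|q(t)\|_\infty\leq R$ and $\int(q_1+q_2)dx=0$. This set is closed and convex. Each $q\in\mathcal K$ determines $\psi$, admissible velocities $u_j$ and $v$, and bounded functions $F_j$ and $G$. Along the paths of $v$, equations (\ref{eq2})--(\ref{eq3}) form a Lipschitz system of ordinary differential equations. Its solution, and hence $Q$, is bounded uniformly on $\mathcal K$. Define $\Phi(q)=q'$ by solving the linear equations
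\begin{equation}\label{lin}
\partial_tq_j'+\Div(u_jq_j')=(-1)^jLQ+F_j,\qquad q'(0)=q_0.
\end{equation}
Then $\|q'\|_\infty\leq\|q_0\|_\infty+CT_0$ and $\int(q_1'+q_2')dx=0$. So $\Phi(\mathcal K)\subset\mathcal K$ for small $T_0$. The functions $q'$ are uniformly Lipschitz in time with values in $H^{-1}$, so $\Phi(\mathcal K)$ is relatively compact.

Suppose that $q^n\to q$ in $\mathcal K$. Then $\psi^n\to\psi$ in $C([0,T_0];C^1)$, and the flows converge uniformly. So do the solutions of the ordinary differential equations. It follows that $Q^n$ and $F_j^n$ converge weakly-$*$ to $Q$ and $F_j$. Every limit point of $\Phi(q^n)$ therefore solves (\ref{lin}), and equals $\Phi(q)$ by Lemma \ref{lemflow}. Thus $\Phi$ is continuous, and the Schauder theorem gives a fixed point.
\end{proof}

For the next three propositions, we fix a bounded solution, with (\ref{LH}) or (\ref{REG}), on a subinterval of $(0,T)$ starting at zero. Let $Q_0$ and $P_0$ be the values that the closure assigns to the initial data, and put
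$$
B_0=\|(q_0,h_0,c_0,Q_0,P_0)\|_\infty+\tau^{-1}\|c_0^-\|_2^2.
$$
The constants $C$ depend only on $B_0$ and $T$, and not otherwise on $\tau$ or $\varepsilon$. The first estimate is that of the moist energy.

\begin{proposition}\label{energy}
We have $\|\psi(t)\|_{H^1}\leq C$.
\end{proposition}

\begin{proof}
Let $E=\frac12(\|\nabla\psi_1\|_2^2+\|\nabla\psi_2\|_2^2+\|\theta\|_2^2)$, which is equivalent to $\|\psi\|_{H^1}^2$. We test (\ref{eq1}) with $-\psi_j$, and sum over $j$. Since $u_j\cdot\nabla\psi_j=U_j\cdot\nabla\psi_j$ and $\langle\Delta\psi_j,U_j\cdot\nabla\psi_j\rangle=0$, we get
$$
E'\leq L\langle Q,\theta\rangle+C(1+E).
$$
By $\kappa\theta=h-s$ and (\ref{eq2}),
$$
\kappa\langle Q,\theta\rangle=-\frac12\frac d{dt}\|h\|_2^2+\langle G,h\rangle-\langle Q,s\rangle.
$$
For (\ref{LH}), we have $Qs\geq0$ and $c=0$. For (\ref{REG}), $P$ vanishes on $\{c<0\}$, so that
\begin{equation}\label{cminus}
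Dc^-=-\mathbf 1_{\{c<0\}}Q,
\end{equation}
and thus $Qs=\tau Q^2+\frac1{2\tau}D(c^-)^2$. In both cases, the quantity
$$
\mathcal H=E+\frac L{2\kappa}\Big(\|h\|_2^2+\frac1\tau\|c^-\|_2^2\Big)
$$
satisfies $\mathcal H'\leq C(1+\mathcal H)$. The Gronwall inequality gives the conclusion.
\end{proof}

The next proposition bounds the condensation rate uniformly in $\tau$.

\begin{proposition}\label{Qest}
Let $g=G-\kappa N$, with $N$ given by (\ref{N}). Then
$$
\|Q(t)\|_p\leq C+C\sup_{0\leq t'\leq t}\|g(t')\|_p,\qquad p=2,4,\infty.
$$
\end{proposition}

\begin{proof}
By (\ref{eq2}) and Lemma \ref{lemtheta}, $Ds=g-Q-\kappa LKQ$. Applying $D$ to the closure, and using (\ref{cminus}) in the case of (\ref{REG}), we obtain
\begin{equation}\label{DQ}
\tau DQ+\alpha Q=\chi\,(g-\kappa LKQ).
\end{equation}
Here $\alpha=1$ and $\chi=\mathbf 1_{\{s>0\}}$ for (\ref{LH}), while $\alpha=1+\tau^{-1}\mathbf 1_{\{c<0\}}$ and $\chi=1$ for (\ref{REG}). In both cases, $\alpha\geq1$ and $\chi Q=Q$.

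We multiply (\ref{DQ}) by $Q$ and integrate. Since $\langle Q,KQ\rangle\geq0$, we have
$$
\tau\frac d{dt}\|Q\|_2^2+\|Q\|_2^2\leq\|g\|_2^2,
$$
which proves the case $p=2$. Next, $\|KQ\|_\infty\leq C\|Q\|_2$, so (\ref{DQ}) implies
$$
\tau D|Q|+|Q|\leq|g|+C\|Q\|_2.
$$
We integrate this along the paths, and take the $L^p$ norm. The kernel $\tau^{-1}\exp(-t/\tau)$ has integral one, so the other two cases follow from the first.
\end{proof}

\begin{proposition}\label{Linfty}
We have $\|(q,h,c,Q,P)(t)\|_\infty\leq C$.
\end{proposition}

\begin{proof}
For $p=2,4,\infty$, we have $\|F_j\|_p\leq C(1+\|q\|_p)$, because $\Delta\psi_j=q_j-(-1)^j\theta$. Hence (\ref{eq1}) and Proposition \ref{Qest} give
\begin{equation}\label{qp}
\|q(t)\|_p\leq C+C\int_0^t\Big(\|q(t')\|_p+\sup_{[0,t']}\|g\|_p\Big)dt'.
\end{equation}
To estimate $g$, we use the identity
$$
\Div(u_jq_j)=\nabla^\perp\cdot\big(\Div(u_j\otimes u_j)\big)+(-1)^j\Div(u_j\theta).
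$$
By (\ref{N}) and the Calder\'on--Zygmund inequality,
\begin{equation}\label{gp}
\|g\|_p\leq C\big(1+\|\psi\|_{W^{1,2p}}^2\big),\qquad p=2,4.
\end{equation}

We first take $p=2$. By the Ladyzhenskaya inequality and Proposition \ref{energy},
$$
\|\psi\|_{W^{1,4}}^2\leq C\|\psi\|_{H^1}\|\psi\|_{H^2}\leq C\|q\|_2.
$$
Thus (\ref{qp}) is a linear inequality for $\sup_{[0,t]}\|q\|_2$, and $\|q\|_2\leq C$. It follows that $\|\psi\|_{W^{1,8}}\leq C$. Then (\ref{gp}) and (\ref{qp}), with $p=4$, give $\|q\|_4\leq C$. Now $\nabla\psi$ is bounded, and $(2-\Delta)^{-1}\Div$ maps $L^4$ into $L^\infty$. So (\ref{N}) gives $\|g\|_\infty\leq C$. By Proposition \ref{Qest} and (\ref{qp}), $Q$ and $q$ are bounded.

For (\ref{LH}), we have $P=Q$. For (\ref{REG}), either $\varepsilon=\infty$ and $P=0$, or $\varepsilon DP=\mathbf 1_{\{c>0\}}(Q-P)$. In the latter case, $0\leq P\leq\max\{\|P_0\|_\infty,\sup|Q|\}$. Finally, $h$ and $c$ are bounded by (\ref{eq2}) and (\ref{eq3}).
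\end{proof}

Applying Proposition \ref{loc} repeatedly, and using Proposition \ref{Linfty}, we obtain the following.

\begin{corollary}\label{cor}
System (\ref{eq1})--(\ref{eq3}), with either (\ref{LH}) or (\ref{REG}), has a global bounded solution. Its $L^\infty$ norm on $(0,T)$ is bounded in terms of $B_0$ and $T$ only.
\end{corollary}

\begin{proof}[\textbf{Proof of Theorem \ref{thmLH}}]
The existence is given by Corollary \ref{cor}. If $s_0\leq0$, then $Q_0=P_0=0$, so $B_0$ is independent of $\tau$. For any two bounded solutions, $[c]=0$ and $[P][s]=\tau^{-1}[s^+][s]\geq0$. Thus condition (a) of Proposition \ref{stab} holds with $\gamma=0$. This proves the uniqueness and (\ref{holder}).
\end{proof}

\section{Global existence and uniqueness of the PQG equations}\label{secPQG}

\begin{proof}[\textbf{Proof of Theorem \ref{thmPQG}}]
\textbf{(i) The existence.} Fix $T>0$. For $\tau\in(0,1]$, consider the solution with the closure (\ref{REG}) and the initial data $(q_0,h_0,c_0+\tau s_0)$. By the assumptions on $s_0$ and $c_0$,
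$$
(c_0+\tau s_0)^-=-\tau s_0,\qquad (c_0+\tau s_0)^+=c_0.
$$
Hence $Q_0=0$, $P_0=c_0/\varepsilon$, and $B_0$ is bounded independently of $\tau$. If $c_0=0$, it is also bounded independently of $\varepsilon$. By Corollary \ref{cor}, the solutions are uniformly bounded on $(0,T)$.

From (\ref{REG}) we read off that $s\leq\tau Q$, $c^-=\tau(\tau Q-s)$ and $sc^+=\tau Qc^+$. Therefore,
\begin{equation}\label{almost}
s\leq C\tau,\qquad c\geq-C\tau,\qquad |sc|\leq C\tau.
\end{equation}
For two of these solutions, with parameters $\tilde\tau\leq\tau$, it follows that
\begin{equation}\label{cs}
[c][s]=cs+(\tilde c\tilde s)\circ Y-c\,(\tilde s\circ Y)-(\tilde c\circ Y)s\geq-C\tau.
\end{equation}
Also, $|[P]|\leq\varepsilon^{-1}|[c]|$. So condition (b) of Proposition \ref{stab} holds with $\gamma=\tau$, and $\dist(0)\leq C\tau$. By Lemma \ref{lemlimit}, the solutions converge, as $\tau\to0$, to a bounded solution with data $(q_0,h_0,c_0)$, which obeys the same $L^\infty$ bound. Since $s$ and $c$ converge strongly, (\ref{almost}) and $P=c^+/\varepsilon$ give (\ref{PQG}).

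\textbf{(ii) The uniqueness and continuous dependence.} For any two bounded solutions satisfying (\ref{PQG}), the identity in (\ref{cs}) shows that $[c][s]\geq0$. Hence condition (b) holds with $\gamma=0$, and Proposition \ref{stab} gives the uniqueness and (\ref{holder}). By uniqueness, the solutions constructed for different $T$ fit together into a global one. This proves the first part of the theorem.

The second part follows from the first and Lemma \ref{lemequiv} in the appendix.
\end{proof}

\section{Global existence and uniqueness of the limiting system}\label{secLIM}

Consider two bounded solutions of (\ref{eq1})--(\ref{eq3}) such that $P,\tilde P\geq0$, $Ps\geq0$ and $\tilde P\tilde s\geq0$. Each of the closures (\ref{LH}), (\ref{PQG}) and (\ref{LIM}) has these properties. Expanding the product, we obtain
\begin{equation}\label{defect}
[P][s]\geq-P\,(\tilde s^+\circ Y)-(\tilde P\circ Y)\,s^+.
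\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thmLIM}}]
\textbf{(i) The existence.} Fix $T>0$. By Theorem \ref{thmLH}, the solutions with the closure (\ref{LH}) and the given data are bounded on $(0,T)$, uniformly in $\tau$. In particular,
\begin{equation}\label{splus}
(s^\tau)^+=\tau Q^\tau\leq C\tau.
\end{equation}
For $\tilde\tau\leq\tau\leq1$, it follows from (\ref{defect}) that condition (a) of Proposition \ref{stab} holds with $\gamma=\tau$. By Lemma \ref{lemlimit}, the solutions converge to a bounded solution of (\ref{eq1})--(\ref{eq3}), with $c=0$ and $P=Q\geq0$. Moreover, $s^\tau\to s$ strongly in $L^2$, and $Q^\tau\to Q$ weakly-$*$. Passing to the limit in (\ref{splus}), and in $Q^\tau(s^\tau)^-=0$, we get $s\leq0$ and $Qs=0$. Thus (\ref{LIM}) holds.

\textbf{(ii) The uniqueness and continuous dependence.} For two bounded solutions satisfying (\ref{LIM}), we have $[c]=0$, and the right-hand side of (\ref{defect}) vanishes. So Proposition \ref{stab} applies with $\gamma=0$. This gives the uniqueness and (\ref{holder}), and shows that the solutions constructed for different $T$ define a global one.
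\end{proof}

\section{Strong convergence of the relaxation limits}\label{secconv}

\begin{proof}[\textbf{Proof of Theorem \ref{thmconv}}]
Let the tilde refer to the solution of the limiting system, so that $\tilde c=0$ and $\tilde s^+=0$. By Theorems \ref{thmLH}--\ref{thmLIM}, all the solutions under consideration are bounded on $(0,T)$ by a constant independent of $\tau$ and $\varepsilon$.

For the closure (\ref{LH}), we have $[c]=0$, and (\ref{defect}) and (\ref{splus}) give $[P][s]\geq-C\tau$. For the closure (\ref{PQG}), we have $s^+=0$, so that $[P][s]\geq0$, while $|[c]|=\varepsilon P\leq C\varepsilon$. Hence condition (a) of Proposition \ref{stab} holds with $\gamma=\tau$ and $\gamma=\varepsilon$, respectively, and with $B$ independent of these parameters. Since $\dist(0)=0$, the two estimates follow.

For the remaining convergences, take any sequence of parameters tending to zero. We apply Lemma \ref{lemlimit} to the sequence obtained by alternating the corresponding solutions with the solution of the limiting system. Its hypothesis holds because $\dist$ satisfies the triangle inequality.
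\end{proof}

\section{Appendix}

Here we show that (\ref{ZM}) is equivalent to (\ref{eq1})--(\ref{eq3}), (\ref{PQG}). The point is that every bounded solution of (\ref{ZM}) has a bounded condensation rate.

Let $Z_1,Z_2,M$ be bounded, with $\int(Z_1+Z_2)dx=0$, and put
$$
\phi=(2-\Delta)^{-1}(Z_2-Z_1-2LM),\qquad n=M-\kappa\phi.
$$
Since $h=M-c$, the last line of (\ref{ZM}) is equivalent to $\Delta(\psi_1+\psi_2)=Z_1+Z_2$, $\theta=\phi+LKc$, and
\begin{equation}\label{inv}
c=(n-\kappa LKc)^+.
\end{equation}
Monotonicity makes this problem uniquely solvable, as in the three-dimensional inversion \cite{RSS}.

\begin{lemma}\label{leminv}
For each $n\in L^\infty(\T)$, equation (\ref{inv}) has a unique solution $c\in L^2(\T)$. The map $n\mapsto c$ is Lipschitz from $L^\infty(\T)$ to $L^\infty(\T)$.
\end{lemma}

\begin{proof}
Equation (\ref{inv}) is the optimality condition for minimizing the coercive, strictly convex functional $\frac12\langle c,(I+\kappa LK)c\rangle-\langle n,c\rangle$ over $\{c\in L^2:c\geq0\}$. This gives the existence and uniqueness. For two solutions, the properties of the positive part imply
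$$
|\delta c|^2\leq\delta c\,(\delta n-\kappa LK\delta c),\qquad |\delta c|\leq|\delta n|+\kappa L|K\delta c|.
$$
Integrating the first inequality gives $\|\delta c\|_2\leq\|\delta n\|_2$. The second then gives $\|\delta c\|_\infty\leq C\|\delta n\|_\infty$. Since $c=0$ for $n=0$, the solution is bounded.
\end{proof}

\begin{lemma}\label{lemequiv}
The relations $Z_j=q_j+(-1)^jLh$ and $M=h+c$ define a one-to-one correspondence between the initial data in parts (i) and (ii) of Theorem \ref{thmPQG}. They also define a one-to-one correspondence between bounded solutions of (\ref{eq1})--(\ref{eq3}), (\ref{PQG}) and bounded distributional solutions of (\ref{ZM}).
\end{lemma}

\begin{proof}
The conditions $s\leq0$, $c\geq0$, $sc=0$ are equivalent to $c=(M-\kappa\theta)^+$. So the first statement follows from Lemma \ref{leminv}. Adding the equations shows that a bounded solution of (\ref{eq1})--(\ref{eq3}), (\ref{PQG}) solves (\ref{ZM}).

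Conversely, let $(Z_1,Z_2,M)$ be a bounded solution of (\ref{ZM}), which we take weakly-$*$ continuous in time. By Lemma \ref{leminv}, $c$, $h$ and $q$ are defined at every time and are bounded. Hence $v$ is admissible. By (\ref{ZM}), $\partial_t(Z_2-Z_1-2LM)$ is the sum of a bounded function and the divergence of a bounded field. Therefore, $\phi$ is Lipschitz in $(x,t)$, and $Dn$ is bounded.

Fix $t_0\in[0,T)$. For $t\geq t_0$, let $c^*$ solve $Dc^*=0$, with $c^*(t_0)=c(t_0)$. Then
$$
D(Kc^*)=v\cdot\nabla Kc^*-K\Div(vc^*)
$$
is bounded. Thus $n-\kappa LKc^*$ changes by at most $C(t-t_0)$ along each path, while $c^*$ does not change. Since (\ref{inv}) holds at $t_0$, we obtain
$$
c^*(t)=\big(n(t)+\eta-\kappa LKc^*(t)\big)^+,\qquad\mbox{with }\|\eta\|_\infty\leq C(t-t_0).
$$
By Lemma \ref{leminv},
$$
\|c(t)\circ X_t-c(t_0)\circ X_{t_0}\|_\infty=\|c(t)-c^*(t)\|_\infty\leq C(t-t_0).
$$
Consequently, $Dc$ is bounded, and $c$ takes the initial value $c_0$. Define $P=c/\varepsilon$ and $Q=Dc+P$. Then (\ref{eq3}) holds by definition. The equation for $M$ gives (\ref{eq2}), and the equations for $Z_j$ give (\ref{eq1}).
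\end{proof}

\begin{thebibliography}{99}

\bibitem{BSM} Bembenek, E.; Straub, D.~N.; Merlis, T.~M.: \emph{Effects of moisture in a two-layer model of the midlatitude jet stream}, J. Atmos. Sci., \textbf{77} (2020), 131--147.

\bibitem{CMSZ} Chen, N.; Mou, C.; Smith, L.~M.; Zhang, Y.: \emph{A stochastic precipitating quasi-geostrophic model}, arXiv:2407.20886.

\bibitem{CHEN} Chen, Q.: \emph{On the well-posedness of the inviscid multi-layer quasi-geostrophic equations}, arXiv:1806.06113.

\bibitem{CDS} Cianfarani Carnevale, G.; Donatelli, D.; Spirito, S.: \emph{Global existence and uniqueness of strong solutions for a phase transition model in atmospheric dynamics}, arXiv:2605.11754.

\bibitem{CHKTZ} Coti Zelati, M.; Huang, A.; Kukavica, I.; Temam, R.; Ziane, M.: \emph{The primitive equations of the atmosphere in presence of vapour saturation}, Nonlinearity, \textbf{28} (2015), 625--668.

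\bibitem{CDL} Crippa, G.; De Lellis, C.: \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math., \textbf{616} (2008), 15--46.

\bibitem{DPL} DiPerna, R.~J.; Lions, P.-L.: \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., \textbf{98} (1989), 511--547.

\bibitem{FMP} Frierson, D.~M.~W.; Majda, A.~J.; Pauluis, O.~M.: \emph{Large scale dynamics of precipitation fronts in the tropical atmosphere: a novel relaxation limit}, Commun. Math. Sci., \textbf{2} (2004), 591--626.

\bibitem{HAHO} Hassainia, Z.; Houamed, H.: \emph{Dynamic behavior of a multi-layer quasi-geostrophic model: weak and time-periodic solutions}, arXiv:2309.17202.

\bibitem{HKLT} Hittmeir, S.; Klein, R.; Li, J.; Titi, E.~S.: \emph{Global well-posedness for the primitive equations coupled to nonlinear moisture dynamics with phase changes}, Nonlinearity, \textbf{33} (2020), 3206--3236.

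\bibitem{HESS} Hu, R.; Edwards, T.~K.; Smith, L.~M.; Stechmann, S.~N.: \emph{Initial investigations of precipitating quasi-geostrophic turbulence with phase changes}, Res. Math. Sci., \textbf{8} (2021), Paper No.~6.

\bibitem{LAHE} Lapeyre, G.; Held, I.~M.: \emph{The role of moisture in the dynamics and energetics of turbulent baroclinic eddies}, J. Atmos. Sci., \textbf{61} (2004), 1693--1710.

\bibitem{LITI} Li, J.; Titi, E.~S.: \emph{A tropical atmosphere model with moisture: global well-posedness and relaxation limit}, Nonlinearity, \textbf{29} (2016), 2674--2714.

\bibitem{LOE} Loeper, G.: \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl., \textbf{86} (2006), 68--79.

\bibitem{MAZO} Ma, L.; Z\"ochling, T.: \emph{Moisture dynamics with phase changes in a compressible hydrostatic atmosphere}, arXiv:2606.08518.

\bibitem{MABE} Majda, A.~J.; Bertozzi, A.~L.: \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

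\bibitem{MASO} Majda, A.~J.; Souganidis, P.~E.: \emph{Existence and uniqueness of weak solutions for precipitation fronts: a novel hyperbolic free boundary problem in several space variables}, Comm. Pure Appl. Math., \textbf{63} (2010), 1351--1361.

\bibitem{MSS} Marsico, D.~H.; Smith, L.~M.; Stechmann, S.~N.: \emph{Energy decompositions for moist Boussinesq and anelastic equations with phase changes}, J. Atmos. Sci., \textbf{76} (2019), 3569--3587.

\bibitem{MOR} Moreau, J.~J.: \emph{Evolution problem associated with a moving convex set in a Hilbert space}, J. Differential Equations, \textbf{26} (1977), 347--374.

\bibitem{PHI} Phillips, N.~A.: \emph{Energy transformations and meridional circulations associated with simple baroclinic waves in a two-level, quasi-geostrophic model}, Tellus, \textbf{6} (1954), 273--286.

\bibitem{RSS} Remond-Tiedrez, A.; Smith, L.~M.; Stechmann, S.~N.: \emph{A nonlinear elliptic PDE from atmospheric science: well-posedness and regularity at cloud edge}, arXiv:2301.07611.

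\bibitem{SMST} Smith, L.~M.; Stechmann, S.~N.: \emph{Precipitating quasigeostrophic equations and potential vorticity inversion with phase changes}, J. Atmos. Sci., \textbf{74} (2017), 3285--3303.

\bibitem{YUD} Yudovich, V.~I.: \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz., \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
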